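\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cnt}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[Invariant means on distal functions]{Double cosets and the number of invariant means on distal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be an arbitrary topological group. It is shown that the universal distal compactification of $T$ acts transitively on the extreme left invariant means on $\cD(T)$, the space of distal functions. Hence the ergodic measures on any minimal distal flow form a double coset space. The main theorem states that the number of extreme means is either $1$ or $2^\gamma$ for some cardinal $\gamma \geq \cnt$. In particular, it is $1$ or $2^{\cnt}$ for every separable group. For a $\sigma$-compact locally compact group, the mean is unique if and only if every distal function is almost periodic, if and only if $T$ has a closed, cocompact, minimally almost periodic normal subgroup. For a non-compact locally compact abelian group with compact covering number $\kappa$, there are exactly $2^{2^\kappa}$ means. The cases $T = \Z$ and $T = \R$ are due to Rautio.
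\end{abstract}

\maketitle

\section{Introduction}

On the classical spaces of functions on a group, invariant means tend to be either unique or as numerous as the size of the space permits. The almost periodic functions $\AP(T)$ on a topological group $T$ have exactly one, and so do the weakly almost periodic functions (\cite{bjm}). If $T$ is amenable, locally compact and non-compact, and if $\kappa$ is the least number of compact sets covering $T$, then the left norm continuous functions $\LC(T)$ have $2^{2^\kappa}$ left invariant means (Chou \cite{chou}, Lau and Paterson \cite{lp}). The large number reflects an abundance of disjoint closed left ideals in the compactification $T^{\LC}$. The space $\cD(T)$ of distal functions lies between $\AP(T)$ and $\LC(T)$. It has a left invariant mean whether or not $T$ is amenable (\cite{f63}), and Furstenberg's skew product on the torus (\cite{f61}) shows that the mean need not be unique. However, its compactification $T^{\cD}$ is a group, so there are no ideals to count.

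Rautio \cite{rautio} asked how many left invariant means there are on $\cD(T)$, that is, how many invariant measures are carried by the universal minimal distal flow $T^{\cD}$. He showed that there are $2^{\cnt}$ extreme ones for $T = \Z$ and $T = \R$, by forming a minimal product of a large family of variants of Furstenberg's example. We know of no later work on the problem. Here we treat it for all topological groups, and we obtain three results.

The first is a substitute for the uniqueness of Haar measure: \emph{the extreme left invariant means on $\cD(T)$ form a single orbit under right translation by $T^{\cD}$}. Thus there is a subgroup $H$ of $T^{\cD}$, unique up to conjugacy, such that the ergodic measures on every minimal distal flow $T^{\cD}/L$ correspond bijectively to the double cosets in $H \backslash T^{\cD}/L$ (Theorem~\ref{thm:cosets}).

The second is the main theorem: \emph{for every topological group $T$, either $\cD(T)$ has a unique left invariant mean, or it has exactly $2^\gamma$ extreme ones for some cardinal $\gamma \geq \cnt$} (Theorem~\ref{thm:main}). For separable groups the number is therefore $1$ or $2^{\cnt}$. The same alternative holds for the enveloping group of each individual distal flow. So the enveloping group of Furstenberg's example already has $2^{\cnt}$ ergodic measures.

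The third result decides between the two cases: \emph{if $T$ is locally compact and $\sigma$-compact, the mean is unique precisely when $\cD(T) = \AP(T)$, and this happens precisely when $T$ has a closed, cocompact, minimally almost periodic normal subgroup} (Theorem~\ref{thm:lc}). For a countable group, the condition says that the Bohr compactification is finite. Amenability plays no part. For instance, $\cD(SL_3(\Z))$ has $2^{\cnt}$ extreme invariant means, although every ergodic measurably distal action of a Kazhdan group has discrete spectrum (a theorem of Chifan and Peterson, see \cite{it}).

The first two proofs run along the tower of compact group extensions that leads from the trivial flow to $T^{\cD}$. For a single group extension, the transitivity on ergodic lifts is classical (Furstenberg \cite{f61}, Keynes and Newton \cite{kn}). In Section~\ref{sec:cosets} we pass it through the tower, which expresses the set of ergodic measures as a product of homogeneous spaces of compact groups. The difficulty is to show that the first non-trivial factor is large. That factor produces bounded, measurable, discontinuous functions on a compact right topological group. We prove in Section~\ref{sec:count} that the right translates of such a function cannot be generated over the continuous functions by fewer than $\cnt$ elements (Proposition~\ref{prop:module}). This is in the spirit of de Bruijn's difference property \cite{debruijn}. The obstacle is that the translate does not depend continuously on the translating element, even in the $L^2$-norm. Related recent results include the description of ergodic measures on enveloping semigroups of tame flows by Hoffmann and Krupi\'nski \cite{hk} and the universal ergodic distal system of Ibarluc\'ia and Tsankov \cite{it}.

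The last section deals with locally compact groups. Besides Theorem~\ref{thm:lc}, it contains the exact count for all locally compact abelian groups (Theorem~\ref{thm:lca}) and for minimal left ideals of $T^{\LC}$ when $T$ is amenable and $\sigma$-compact (Corollary~\ref{cor:ideal}). For topological groups that are neither locally compact abelian nor locally compact and $\sigma$-compact, we do not have a group-theoretic criterion for uniqueness.

\section{Preliminaries}

Our notation agrees with \cite{rautio}; see \cite{bjm} and \cite{devries} for background. All spaces are Hausdorff. A \emph{flow} is a jointly continuous action of a topological group $T$ on a compact space, and a \emph{homomorphism} of flows is a continuous equivariant surjection. We write $\T = \R/\Z$. A topological group is \emph{minimally almost periodic} if all its continuous homomorphisms into compact groups are trivial.

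Measures are regular Borel probability measures, identified with means on $\cC(X)$. The set $\cM(T,X)$ of invariant measures on a flow $X$ is a Choquet simplex when non-empty (\cite{phelps}, Section 12). We call its extreme points \emph{ergodic}. An invariant measure is ergodic if and only if the only $T$-invariant elements of its $L^2$-space are the constants, so homomorphisms carry ergodic measures to ergodic measures. Two consequences of the definition will be used often. First, the invariant lifts of an ergodic measure through a homomorphism form a closed face, so if there is an invariant lift, there is an ergodic one. Second, the ergodic measures on an inverse limit of flows correspond bijectively to the coherent families of ergodic measures on its terms.

A \emph{group compactification} of $T$ is a compact group $\Sigma$ in which all right translations $\rho_\sigma \colon x \mapsto x\sigma$ are continuous, together with a homomorphism $T \to \Sigma$ with dense image such that left multiplication makes $\Sigma$ a $T$-flow. This flow is minimal and distal, and each $\rho_\sigma$ is an automorphism of it. The enveloping semigroup $E(X)$ of any distal flow is an example. The universal example is $T^{\cD}$, which has every minimal distal flow as a factor. We identify $\cC(T^{\cD})$ with $\cD(T)$, so that invariant measures on $T^{\cD}$ are left invariant means on $\cD(T)$.

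For $\sigma \in \Sigma$ we put $R_\sigma f = f \circ \rho_\sigma$ and $(\mu\sigma)(f) = \mu(R_\sigma f)$. Then $R_\sigma R_{\sigma'} = R_{\sigma\sigma'}$, and $(\mu,\sigma) \mapsto \mu\sigma$ is a right action on $\cM(T,\Sigma)$ that preserves ergodicity.

Let $\pi \colon \Sigma \to X$ be a homomorphism of flows. If $\pi(p) = \pi(q)$, then $\pi(rp) = \pi(rq)$ for $r \in T$, and by continuity for all $r \in \Sigma$. Hence $L = \pi^{-1}(\pi(e))$ is a closed subgroup whose left cosets are the fibres of $\pi$. We write $X = \Sigma/L$.

We rely on the following form of the structure theorem for distal flows. It is due to Furstenberg, Ellis, Namioka, and Milnes and Pym (\cite{f63,ellis,namioka,mp}). For proofs without countability assumptions, see \cite{mn} and \cite{moors}.

\begin{thm}\label{thm:tower}
Let $\Sigma$ be a group compactification of $T$. There is a decreasing transfinite sequence $(N_\alpha)_{\alpha \leq \theta}$ of closed normal subgroups, with $N_0 = \Sigma$ and $N_\theta = \{e\}$, such that:
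\begin{itemize}
\item[(i)] each $\Sigma_\alpha = \Sigma/N_\alpha$ is Hausdorff in the quotient topology, and hence is a group compactification of $T$;
\item[(ii)] for $\alpha < \theta$, the subgroup $K_\alpha = N_\alpha/N_{\alpha+1}$ of $\Sigma_{\alpha+1}$ is a compact topological group, and the multiplication $\Sigma_{\alpha+1} \times K_\alpha \to \Sigma_{\alpha+1}$ is jointly continuous;
\item[(iii)] $N_\beta = \bigcap_{\alpha < \beta} N_\alpha$ for limit ordinals $\beta$.
\end{itemize}
Moreover, $\Sigma$ has a unique measure $m$ invariant under all right translations, and $m$ is $T$-invariant.
\end{thm}

We call $m$ the \emph{Haar measure} of $\Sigma$. It has full support by minimality. Whenever $\Sigma$ is given, we fix a sequence as in the theorem.

Our upper bounds come from the next observation.

\begin{lem}\label{lem:upper}
Let $\kappa$ be an infinite cardinal. Suppose that $T$ has a compact normal subgroup $C$ such that $T/C$ has a dense subset of cardinality at most $\kappa$. Then a $T$-flow with a dense orbit has at most $2^{2^\kappa}$ invariant measures.
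\end{lem}

\begin{proof}
An invariant measure gives the same integral to a continuous function and to its average over $C$, so it is determined by its values on the $C$-invariant continuous functions. If $Tx_0$ is dense, such a function $f$ is determined by $t \mapsto f(tx_0)$, which is a continuous function on $T/C$. There are at most $2^\kappa$ of these.
\end{proof}

\section{Ergodic measures and double cosets}\label{sec:cosets}

In this section and the next, $T$ is any topological group and $\Sigma$ is a group compactification of $T$. We begin with the classical case of one group extension. A proof is included because our flows need not be metrisable.

\begin{lem}\label{lem:onestep}
Let a compact topological group $K$ act jointly continuously on the right of a flow $X$ by automorphisms, and let $X \to Y$ be a homomorphism whose fibres are the $K$-orbits. Then the ergodic lifts of any ergodic measure $\nu$ on $Y$ form exactly one $K$-orbit.
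\end{lem}

\begin{proof}
Averaging over $K$ maps $\cC(X)$ equivariantly onto $\cC(Y)$. Composing this map with $\nu$ gives an invariant lift $\tilde\nu$, so an ergodic lift exists. If $\mu$ is any ergodic lift, then $\int_K \mu k \, dk = \tilde\nu$. Thus the image of the Haar measure of $K$ under $k \mapsto \mu k$ is a measure on $\cM(T,X)$ with barycentre $\tilde\nu$. Its support $\mu K$ is a compact set of extreme points, so it is a maximal measure. By the Choquet--Meyer theorem (\cite{phelps}, Section 10), only one maximal measure has barycentre $\tilde\nu$. Therefore $\mu K$ does not depend on $\mu$.
\end{proof}

\begin{prop}\label{prop:relative}
Let $\pi \colon \Sigma \to X = \Sigma/L$ be a homomorphism. The ergodic lifts to $\Sigma$ of any ergodic measure $\nu$ on $X$ form exactly one $L$-orbit.
\end{prop}

\begin{proof}
Put $L_\alpha = L \cap N_\alpha$, and let $X_\alpha = \Sigma/L_\alpha$ be the image of $\Sigma$ in $X \times \Sigma_\alpha$ under $p \mapsto (\pi(p),pN_\alpha)$. Then $X_0 = X$ and $X_\theta = \Sigma$. For a limit ordinal $\beta$, the flow $X_\beta$ is the inverse limit of the preceding ones.

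The image of the compact set $L_\alpha$ in $K_\alpha$ is a closed subgroup. It acts on $X_{\alpha+1}$ by right multiplication in the second coordinate. This action is jointly continuous, it is induced by the maps $\rho_l$ with $l \in L_\alpha$, and its orbits are the fibres over $X_\alpha$. So Lemma~\ref{lem:onestep} applies to $X_{\alpha+1} \to X_\alpha$. By transfinite recursion, $\nu$ has an ergodic lift to $\Sigma$. Its translates by $L$ are again ergodic lifts.

Now let $\mu$ and $\mu'$ be two ergodic lifts. We construct $\sigma_\alpha \in L$ for $\alpha \leq \theta$ so that $\mu\sigma_\alpha$ and $\mu'$ have the same image on $X_\alpha$, and so that $\sigma_\beta \in \sigma_\alpha L_\alpha$ whenever $\alpha < \beta$. Start with $\sigma_0 = e$. Given $\sigma_\alpha$, Lemma~\ref{lem:onestep} provides $l \in L_\alpha$ such that $\mu\sigma_\alpha l$ and $\mu'$ have the same image on $X_{\alpha+1}$. Put $\sigma_{\alpha+1} = \sigma_\alpha l$.

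Let $\beta$ be a limit ordinal. The cosets $\sigma_\alpha L_\alpha$, $\alpha < \beta$, decrease, and they are closed because they are fibres of the maps $\Sigma \to X_\alpha$. Choose $\sigma_\beta$ in their intersection. Translation by an element of $L_\alpha$ does not change the image of a measure on $X_\alpha$. Hence $\mu\sigma_\beta$ and $\mu'$ have the same image on every $X_\alpha$ with $\alpha < \beta$, and therefore on $X_\beta$. At the end of the recursion, $\mu\sigma_\theta = \mu'$.
\end{proof}

\begin{thm}\label{thm:cosets}
The group $\Sigma$ acts transitively on the non-empty set of ergodic measures on $\Sigma$. Let $\mu$ be one of them, and let $H = \{\sigma \in \Sigma : \mu\sigma = \mu\}$. For every homomorphism $\pi \colon \Sigma \to X = \Sigma/L$, the map
\[
H\sigma L \mapsto \pi_*(\mu\sigma)
\]
is a bijection from $H \backslash \Sigma / L$ onto the set of ergodic measures on $X$.
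\end{thm}

\begin{proof}
The first statement is Proposition~\ref{prop:relative} for the trivial flow. For general $X$, every ergodic measure has an ergodic lift, which is of the form $\mu\sigma$. By the proposition, $\pi_*(\mu\sigma) = \pi_*(\mu\sigma')$ if and only if $\mu\sigma' = \mu\sigma l$ for some $l \in L$, that is, if and only if $\sigma' \in H\sigma L$.
\end{proof}

Taking $\Sigma = T^{\cD}$, we see that a single extreme left invariant mean $\mu$ on $\cD(T)$ accounts for all ergodic measures on all minimal distal flows $X$. They are exactly the functionals
\[
f \mapsto \mu\bigl(t \mapsto f(tx)\bigr), \qquad f \in \cC(X),
\]
where $x$ ranges over $X$. Also, since $m\sigma = m$ for every $\sigma$, a group compactification is uniquely ergodic if and only if its Haar measure is ergodic.

\section{The number of ergodic measures}\label{sec:count}

The spaces $L^2(\Sigma)$ and $L^\infty(\Sigma)$ are taken with respect to $m$. We regard $A_\alpha = \cC(\Sigma_\alpha)$ as a subalgebra of $\cC(\Sigma)$, and $\cC(\Sigma)$ as a closed subalgebra of $L^\infty(\Sigma)$. Let $E_\alpha$ be the conditional expectation onto the $L^2$-closure $L^2(\Sigma_\alpha)$ of $A_\alpha$. It commutes with every $R_\sigma$, and on $L^2(\Sigma_{\alpha+1})$ it is the average over $K_\alpha$.

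If $\beta$ is a limit ordinal, then $\bigcup_{\alpha < \beta} A_\alpha$ is uniformly dense in $A_\beta$, so $E_\alpha f \to E_\beta f$ in $L^2$ as $\alpha \to \beta$. Transfinite induction on $\beta$ now gives $E_\alpha A_\beta \subseteq A_\alpha$ for all $\beta \geq \alpha$. In particular, $E_\alpha$ preserves continuity. We also have
\begin{equation}\label{eq:hull}
E_\alpha f \in \overline{\operatorname{conv}}\,\{R_\sigma f : \sigma \in N_\alpha\} \qquad (f \in L^2(\Sigma)),
\end{equation}
with the closure taken in $L^2$. Indeed, the element $g$ of least norm in this hull is $N_\alpha$-invariant and satisfies $E_\alpha g = E_\alpha f$. For $\beta \geq \alpha$, the function $E_{\beta+1}g$ is $K_\beta$-invariant and so equals $E_\beta g$. By induction $g = E_\theta g = E_\alpha g$.

Let $I$ be the set of pairs $i = (\alpha,\tau)$, where $\alpha < \theta$ and $\tau$ runs through representatives of the non-trivial irreducible unitary representations of $K_\alpha$. If $\tau$ has dimension $d$, put
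\[
Q_i f = d \int_{K_\alpha} \tr \tau(k) \, R_k E_{\alpha+1} f \, dk .
\]
This is the orthogonal projection onto the $\bar\tau$-isotypic subspace of $L^2(\Sigma_{\alpha+1})$, and it commutes with multiplication by $A_\alpha$. The $Q_i$ are mutually orthogonal, and $\sum_\tau Q_{(\alpha,\tau)} = E_{\alpha+1} - E_\alpha$. For each $f \in L^2(\Sigma)$, the set $\spec(f) = \{i \in I : Q_i f \neq 0\}$ is countable.

\begin{lem}\label{lem:frame}
For each $i = (\alpha,\tau) \in I$, there is a finite set $\Xi_i \subseteq A_{\alpha+1}$ in the range of $Q_i$ such that
\[
Q_i f = \sum_{\xi \in \Xi_i} E_\alpha(f\bar\xi)\,\xi \qquad (f \in L^2(\Sigma)).
\]
\end{lem}

\begin{proof}
Call a continuous $d \times d$ matrix function $\eta$ on $\Sigma_{\alpha+1}$ \emph{equivariant} if $\eta(xk) = \tau(k)^{-1}\eta(x)$ for all $x$ and all $k \in K_\alpha$. Given $x$, extend the function $xk \mapsto \tau(k)^{-1}$ from $xK_\alpha$ to a continuous function $\eta_0$ on $\Sigma_{\alpha+1}$. Then $\eta(y) = \int \tau(k)\eta_0(yk)\,dk$ is equivariant, and $\eta(x)$ is the identity matrix. By compactness, there are equivariant $\eta_1,\dots,\eta_r$ for which $Z = \sum_j \eta_j\eta_j^*$ is everywhere positive definite. The functions $Z^{-1/2}\eta_j$ are also equivariant, so we may assume that $Z$ is the identity matrix.

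Let $\Xi_i$ be the family of entries of the matrices $\sqrt{d}\,\eta_j$, counted with repetition. They lie in the range of $Q_i$ by the orthogonality relations, and
\[
\sum_{\xi \in \Xi_i} \xi(x)\overline{\xi(xk)} = d \sum_j \tr\bigl(\eta_j(x)\eta_j(x)^*\tau(k)\bigr) = d \tr \tau(k).
\]
Multiplying by $f(xk)$ and integrating over $K_\alpha$ proves the formula for $f \in A_{\alpha+1}$. Both sides are $L^2$-continuous in $f$, and neither changes when $f$ is replaced by $E_{\alpha+1}f$.
\end{proof}

A vector in a continuous Banach space representation of a compact group lies in the closed span of its isotypic components. Thus, if $f \in L^\infty(\Sigma_{\alpha+1})$ and $k \mapsto R_k f$ is $L^\infty$-continuous on $K_\alpha$, then
\begin{equation}\label{eq:pw}
f \in \overline{\operatorname{span}}\,\bigl(\{E_\alpha f\} \cup \{E_\alpha(f\bar\xi)\,\xi : \xi \in \Xi_{(\alpha,\tau)},\ (\alpha,\tau) \in I\}\bigr),
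\end{equation}
with the closure taken in $L^\infty$. In particular, $A_{\alpha+1}$ is the closed span of $A_\alpha$ and the sets $A_\alpha\xi$ with $\xi \in \bigcup_\tau \Xi_{(\alpha,\tau)}$.

The next lemma allows us to discard superfluous coordinates without losing continuity.

\begin{lem}\label{lem:expect}
Let $\kappa$ be an infinite cardinal, let $F \subseteq L^2(\Sigma)$ with $|F| \leq \kappa$, and let $\beta \leq \theta$. There is a unital $C^*$-subalgebra $B \subseteq \cC(\Sigma)$ such that:
\begin{itemize}
\item[(i)] $B$ has a uniformly dense subset of cardinality at most $\kappa$;
\item[(ii)] the $L^2$-closure of $B$ contains $F$;
\item[(iii)] the conditional expectation $E_B$ onto this closure commutes with $E_\beta$ and maps $\cC(\Sigma)$ into $B$.
\end{itemize}
\end{lem}

\begin{proof}
Choose unital $*$-subalgebras $B_0 \subseteq B_1 \subseteq \cdots$ of $\cC(\Sigma)$ over the field $\Q(\sqrt{-1})$, each of cardinality at most $\kappa$, as follows. The $L^2$-closure of $B_0$ contains $F$. For every $f \in B_n$, the algebra $B_{n+1}$ contains $E_\beta f$ and all $\Xi_i$ with $i \in \spec(f)$. Let $B$ be the uniform closure of $\bigcup_n B_n$, and let $J$ be the union of the sets $\spec(f)$ for $f \in \bigcup_n B_n$. Then (i) and (ii) hold. The range of $E_B$ is invariant under the orthogonal projection $E_\beta$, so the two projections commute.

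We show by induction on $\alpha$ that $E_B A_\alpha \subseteq B$. This is clear for $\alpha = 0$, and it passes to limit ordinals because $E_B$ is an $L^\infty$-contraction. For the step from $\alpha$ to $\alpha+1$, it suffices to consider $a\xi$, where $a \in A_\alpha$, $\xi \in \Xi_i$ and $i = (\alpha,\tau)$. If $i \in J$, then $\xi \in B$, so $E_B(a\xi) = E_B(a)\xi \in B$. If $i \notin J$, then $Q_i$ annihilates $B$. Since $a\xi$ is in the range of $Q_i$, we get $E_B(a\xi) = 0$.
\end{proof}

By an \emph{invariant module} we mean a norm closed subspace $M \subseteq L^\infty(\Sigma)$ that is invariant under multiplication by $\cC(\Sigma)$ and under all $R_\sigma$. A set $G \subseteq M$ \emph{generates} $M$ if the finite sums $\sum a_j g_j$, with $a_j \in \cC(\Sigma)$ and $g_j \in G$, are norm dense in $M$.

\begin{lem}\label{lem:separated}
Let $M$ be an invariant module not contained in $\cC(\Sigma)$. There are $\beta \leq \theta$, $\epsilon > 0$ and a set $W \subseteq E_\beta M$ of cardinality $\cnt$ such that $W$ is separable in the $L^2$-norm and $\norm{w - w'}_\infty > \epsilon$ for all distinct $w,w' \in W$.
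\end{lem}

\begin{proof}
Let $\beta$ be the least ordinal with $E_\beta M \not\subseteq A_\beta$. It exists since $E_\theta$ is the identity, and it is not $0$. Pick $\psi \in M$ with $\varphi = E_\beta\psi \notin A_\beta$. All right translates of $\varphi$ belong to $E_\beta M$. We first find a Polish group $P$, a quotient of a subgroup of $\Sigma_\beta$, such that $R_p\varphi$ is well defined for $p \in P$ and
\begin{equation}\label{eq:polish}
p \mapsto R_p\varphi \text{ is $L^2$-continuous but not $L^\infty$-continuous on } P.
\end{equation}

Suppose that $\beta = \alpha+1$. By the choice of $\beta$, the functions $E_\alpha\varphi = E_\alpha\psi$ and $E_\alpha(\varphi\bar\xi) = E_\alpha(\psi\bar\xi)$, $\xi \in A_\beta$, all lie in $A_\alpha$. If $k \mapsto R_k\varphi$ were $L^\infty$-continuous on $K_\alpha$, then \eqref{eq:pw} would give $\varphi \in A_\beta$. So it is not. Let $P$ be the quotient of $K_\alpha$ by the intersection of the kernels of the countably many $\tau$ with $(\alpha,\tau) \in \spec(\varphi)$. This intersection fixes $\varphi$, and $P$ is a compact metrisable group satisfying \eqref{eq:polish}.

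Suppose that $\beta$ is a limit ordinal. Let $\delta > 0$ be the $L^\infty$-distance from $\varphi$ to $A_\beta$. Choose $\alpha_1 < \alpha_2 < \cdots < \beta$ with $\norm{E_{\alpha_n}\varphi - \varphi}_2 \to 0$. Their supremum $\beta'$ satisfies $\varphi = E_{\beta'}\varphi$, and $E_\alpha\varphi \in A_\alpha$ for all $\alpha < \beta$, so $\beta' = \beta$. Moreover, $\norm{E_{\alpha_n}\varphi - \varphi}_\infty \geq \delta$. Closed balls of $L^\infty$ are convex and $L^2$-closed, so \eqref{eq:hull} yields $\sigma_n \in N_{\alpha_n}$ with
\[
\norm{R_{\sigma_n}\varphi - \varphi}_\infty > \delta/2 .
\]
Give the abstract group $\Sigma_\beta$ a new topology, in which the normal subgroups $N_{\alpha_n}/N_\beta$ form a base at the identity. It is a metrisable group topology. It is complete because a decreasing sequence of cosets of the $N_{\alpha_n}$ has non-empty intersection, by compactness of $\Sigma$. Let $P$ be the closed subgroup generated in this topology by the images of the $\sigma_n$. Then $P$ is Polish, and $\sigma_n \to e$ in $P$. For $\sigma \in N_{\alpha_n}$ we have $\norm{R_\sigma\varphi - \varphi}_2 \leq 2\norm{E_{\alpha_n}\varphi - \varphi}_2$. Hence \eqref{eq:polish} holds in this case too.

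In either case, translations are $L^\infty$-isometries. So there is an $\epsilon > 0$ such that every neighbourhood of $e$ in $P$ contains some $p$ with $\norm{R_p\varphi - \varphi}_\infty > 2\epsilon$. The set $D = \{p \in P : \norm{R_p\varphi - \varphi}_\infty \leq \epsilon\}$ is closed by $L^2$-continuity. It has empty interior, since otherwise $D^{-1}D$ would be a neighbourhood of $e$ containing no such $p$. Thus $P$ has no isolated points, and the relation $p^{-1}q \in D$ is closed and nowhere dense in $P \times P$. By Mycielski's theorem (\cite{kechris}, Theorem 19.1), there is a Cantor set in $P$ in which no two distinct points are related. Let $W$ be its image under $p \mapsto R_p\varphi$.
\end{proof}

\begin{prop}\label{prop:module}
An invariant module generated by fewer than $\cnt$ elements is contained in $\cC(\Sigma)$.
\end{prop}

\begin{proof}
Suppose that $M \not\subseteq \cC(\Sigma)$ is generated by $G$, where $|G| \leq \kappa$ for an infinite cardinal $\kappa < \cnt$. Take $\beta$, $\epsilon$ and $W$ from Lemma~\ref{lem:separated}. Apply Lemma~\ref{lem:expect} to the union of $G$ and a countable $L^2$-dense subset of $W$. Then $E_B$ fixes every element of $G \cup W$.

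Let $w \in W$, say $w = E_\beta\psi$ with $\psi \in M$. Choose $a_j \in \cC(\Sigma)$ and $g_j \in G$ with $\norm{\psi - \sum a_j g_j}_\infty < \epsilon/2$. Applying the contraction $E_B E_\beta = E_\beta E_B$, we obtain
\[
\Bigl\lVert w - E_\beta \Bigl( \sum_j E_B(a_j)\, g_j \Bigr) \Bigr\rVert_\infty < \epsilon/2 .
\]
The coefficients $E_B(a_j)$ lie in $B$. We may replace them by members of a fixed dense subset of $B$ of cardinality at most $\kappa$ and keep the strict inequality. So $W$ is covered by at most $\kappa$ open balls of radius $\epsilon/2$. Each ball contains at most one point of $W$, which contradicts $|W| = \cnt$.
\end{proof}

We also need a known fact about homogeneous spaces. For a closed subgroup $S$ of a compact topological group $K$, let $\Gamma(K,S)$ be the set of classes of non-trivial irreducible unitary representations of $K$ that have a non-zero $S$-fixed vector.

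\begin{lem}\label{lem:homog}
The set $\Gamma = \Gamma(K,S)$ is empty if and only if $S = K$, and it is finite if and only if $S \backslash K$ is finite. If $\Gamma$ is infinite, then $S \backslash K$ has weight $|\Gamma|$ and cardinality $2^{|\Gamma|}$.
\end{lem}

\begin{proof}
Everything but the cardinality follows from the Peter--Weyl theorem for $\cC(S \backslash K)$. Suppose that $\Gamma$ is infinite. All points of $S \backslash K$ have the same infinite character $\chi$. Every neighbourhood of $S$ in $K$ contains the kernel of a finite-dimensional unitary representation, so $S$ contains an intersection $N$ of at most $\chi$ such kernels. Then $K/N$ has weight at most $\chi$, and so has its continuous image $S \backslash K$. Hence $\chi = |\Gamma|$. The \v{C}ech--Posp\'i\v{s}il theorem (\cite{engelking}, 3.12.11) gives $|S \backslash K| \geq 2^{\chi}$, and the weight gives the reverse inequality.
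\end{proof}

We are now in a position to prove the main theorem.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a group compactification of a topological group $T$. Either $\Sigma$ is uniquely ergodic, or it has exactly $2^\gamma$ ergodic measures for some cardinal $\gamma \geq \cnt$. In particular, $\cD(T)$ has either a unique left invariant mean or exactly $2^\gamma$ extreme left invariant means, where $\gamma \geq \cnt$.
\end{thm}

\begin{proof}
Fix an ergodic measure $\mu$ on $\Sigma$, and let $\mu_\alpha$ be its image on $\Sigma_\alpha$. Let $S_\alpha$ be the stabiliser of $\mu_{\alpha+1}$ in $K_\alpha$, which is a closed subgroup. Put
\[
\Gamma_\alpha = \Gamma(K_\alpha,S_\alpha), \qquad \gamma = \sum_{\alpha < \theta} |\Gamma_\alpha| .
\]
By Lemma~\ref{lem:onestep}, the ergodic lifts of $\mu_\alpha$ to $\Sigma_{\alpha+1}$ are in bijection with $S_\alpha \backslash K_\alpha$. The same is true of every ergodic measure on $\Sigma_\alpha$: it is a right translate of $\mu_\alpha$ by Theorem~\ref{thm:cosets}, and right translations commute with the map $\Sigma_{\alpha+1} \to \Sigma_\alpha$. Fix such bijections for all these measures. At limit ordinals, ergodic measures are the same as coherent families. Transfinite recursion therefore shows that, for every $\beta \leq \theta$, the ergodic measures on $\Sigma_\beta$ are in bijection with
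\begin{equation}\label{eq:product}
\prod_{\alpha < \beta} S_\alpha \backslash K_\alpha .
\end{equation}
If $\gamma = 0$, then $\Sigma$ is uniquely ergodic by the Krein--Milman theorem. If $\gamma$ is infinite, Lemma~\ref{lem:homog} shows that the product \eqref{eq:product} with $\beta = \theta$ has cardinality $2^\gamma$. It remains to prove that $|\Gamma_\alpha| \geq \cnt$ for the least $\alpha$ with $\Gamma_\alpha \neq \emptyset$.

For this $\alpha$, write $K = K_\alpha$, $S = S_\alpha$ and $\nu = \mu_{\alpha+1}$. By \eqref{eq:product}, the flow $\Sigma_\alpha$ is uniquely ergodic, so $\mu_\alpha$ is its Haar measure. Let $\Phi \colon A_{\alpha+1} \to L^\infty(\Sigma_\alpha)$ be the conditional expectation with respect to $\nu$. It is defined by
\[
\int \Phi(f)\, a \, d\mu_\alpha = \int f a \, d\nu \qquad (f \in A_{\alpha+1},\ a \in A_\alpha),
\]
and it is positive, unital, $A_\alpha$-linear and $T$-equivariant. Let $M$ be the norm closure of its range.

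We claim that $M$ is an invariant module for the group $\Sigma_\alpha$. If $h \in \Sigma_{\alpha+1}$ fixes $\nu$, the defining equation gives
\begin{equation}\label{eq:equiv}
\Phi(R_h f) = R_h \Phi(f).
\end{equation}
For any $\sigma \in \Sigma_{\alpha+1}$, the measure $\nu\sigma$ is an ergodic lift of $\mu_\alpha$, so $\nu\sigma = \nu k$ for some $k \in K$. Then $h = \sigma k^{-1}$ fixes $\nu$ and has the same image in $\Sigma_\alpha$ as $\sigma$. The claim follows from \eqref{eq:equiv}.

For $h \in S$, equation \eqref{eq:equiv} reads $\Phi(R_h f) = \Phi(f)$. Hence $\Phi(\xi) = \Phi(\int_S R_h\xi \, dh)$. If $\xi \in \Xi_{(\alpha,\tau)}$ and $\tau \notin \Gamma_\alpha$, this average is $0$. By \eqref{eq:pw}, the module $M$ is thus generated by $1$ and the functions $\Phi(\xi)$ with $\xi \in \Xi_{(\alpha,\tau)}$ and $\tau \in \Gamma_\alpha$.

Suppose that $|\Gamma_\alpha| < \cnt$. Proposition~\ref{prop:module}, applied to $\Sigma_\alpha$, shows that $\Phi$ takes values in $A_\alpha$. So $\nu_y(f) = \Phi(f)(y)$ defines a continuous, $T$-equivariant map $y \mapsto \nu_y$ from $\Sigma_\alpha$ to the measures on $\Sigma_{\alpha+1}$. By $A_\alpha$-linearity, $\nu_y$ is carried by the fibre over $y$. For $x$ in this fibre, let $\omega_x$ be the measure on $K$ whose image under $k \mapsto xk$ is $\nu_y$.

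The map $x \mapsto \omega_x$ is continuous. Indeed, for $g \in \cC(K)$, the function $(x,xk) \mapsto g(k)$ is continuous on a closed subset of $\Sigma_{\alpha+1} \times \Sigma_{\alpha+1}$. If $\tilde g$ is a continuous extension of it, then $\omega_x(g) = \nu_y(\tilde g(x,\cdot))$. Also $\omega_{tx} = \omega_x$ for $t \in T$, so $\omega_x$ is independent of $x$ by minimality. But $\omega_{xk}$ is the left translate of $\omega_x$ by $k^{-1}$. Hence $\omega_x$ is the Haar measure of $K$. It follows that $\nu = \int \nu_y \, d\mu_\alpha(y)$ is $K$-invariant. This means that $S = K$, contrary to $\Gamma_\alpha \neq \emptyset$.
\end{proof}

Call $f \in \cD(T)$ \emph{almost convergent} if all left invariant means on $\cD(T)$ agree on $f$. Part (iii) below extends Theorem 4.6 of \cite{rautio} to every group for which its conclusion can hold.

\begin{cor}\label{cor:main}
Let $T$ be a topological group.
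\begin{itemize}
\item[(i)] If $T$ is separable, then $\cD(T)$ has either one or exactly $2^{\cnt}$ left invariant means, and the same number of extreme ones.
\item[(ii)] If $X$ is a metrisable distal $T$-flow, then $E(X)$ has either one or exactly $2^{\cnt}$ ergodic measures. The latter holds if $X$ is minimal and not uniquely ergodic.
\item[(iii)] If $\cD(T)$ has more than one left invariant mean and $V \subseteq \cD(T)$ is a closed subspace of almost convergent functions, then $\cD(T)/V$ has no dense subset of cardinality less than $\cnt$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), combine the theorem with Lemma~\ref{lem:upper}. In (ii), the space $E(X) \subseteq X^X$ has weight at most $\cnt$, so it carries at most $2^{\cnt}$ measures. If $X$ is minimal, its ergodic measures lift to $E(X)$ by Proposition~\ref{prop:relative}.

For (iii), take $\Sigma = T^{\cD}$, and let $\alpha$, $K$, $S$ and $\nu$ be as in the last proof. The set $\nu K$ is homeomorphic to $S \backslash K$, which is compact of weight at least $\cnt$. Suppose that $\cD(T)/V$ has a dense subset of cardinality less than $\cnt$. Then so has the image of $A_{\alpha+1}$ in this metric space. So there is a set $F \subseteq A_{\alpha+1}$ with $|F| < \cnt$ such that $A_{\alpha+1}$ lies in the closure of $F + V$. If two members of $\nu K$ agree on $F$, their invariant lifts to $\Sigma$ agree on $F + V$, and hence the two members coincide. Thus fewer than $\cnt$ continuous functions separate the points of $\nu K$, a contradiction.
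\end{proof}

\section{Applications}

We now determine which alternative of Theorem~\ref{thm:main} holds for a $\sigma$-compact locally compact group. Following Furstenberg \cite{f61}, we look for a continuous cocycle that is a measurable coboundary but defines a minimal extension. As in the work of Glasner and Weiss \cite{gw}, it is a limit of continuous coboundaries. The building blocks have small support and vary slowly along orbits, and their construction requires no amenability.

\begin{lem}\label{lem:bump}
Let $\nu$ be a measure on a flow $(T,Y)$, let $C \subseteq T$ be a compact symmetric set containing $e$, and let $N \in \N$. If $\nu(C^N y_0) = 0$ for some $y_0 \in Y$, then there is a continuous $f \colon Y \to [0,1]$ such that $f(y_0) = 1$, $\nu(\{f \neq 0\}) \leq 1/N$, and
\[
|f(ty) - f(y)| \leq 1/N \qquad (t \in C,\ y \in Y).
\]
\end{lem}

\begin{proof}
Choose an open set $V \supseteq C^N y_0$ with $\nu(V) \leq 1/N$, and a neighbourhood $U$ of $y_0$ with $C^N U \subseteq V$. Let $h \colon Y \to [0,1]$ be continuous, equal to $1$ at $y_0$ and to $0$ outside $U$. Put
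\[
h_j(y) = \max_{s \in C^j} h(sy), \qquad f = \frac{1}{N}\sum_{j=1}^N h_j .
\]
These functions are continuous, $f(y_0) = 1$, and $f$ vanishes outside $V$. For $t \in C$ we have $h_j(ty) \leq h_{j+1}(y)$, so $f(ty) - f(y) \leq (h_{N+1}(y) - h_1(y))/N \leq 1/N$. The opposite inequality follows from the symmetry of $C$.
\end{proof}

\begin{prop}\label{prop:skew}
Let $T$ be locally compact and $\sigma$-compact. Let $Y$ be a metrisable minimal flow that is not a single orbit, and let $\nu$ be an ergodic measure on $Y$. There is a minimal skew product $X = Y \times \T^{\cnt}$ on which $\nu$ has $2^{\cnt}$ ergodic lifts $\nu_z$, such that the projection identifies each $L^2(\nu_z)$ with $L^2(\nu)$. If $Y$ is distal, so is $X$.
\end{prop}

\begin{proof}
Orbits are $\sigma$-compact, so each has measure $0$ or $1$. As there are at least two, we can choose $y_0$ with $\nu(Ty_0) = 0$. Let $D_1 \subseteq D_2 \subseteq \cdots$ be compact sets such that every compact subset of $T$ lies in one of them.

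We define $f_n \in \cC(Y)$ and $t_n \in T$ recursively, with $f_n(y_0) = 1$. At stage $n$, choose an open neighbourhood $W_n$ of $y_0$ of diameter less than $1/n$ on which $\sum_{j<n}|f_j - 1| < 1/n$. By minimality, there is a compact symmetric set $C_n$ that contains $D_n$ and $e, t_1,\dots,t_{n-1}$ and satisfies $C_nW_n = Y$. Let $f_n$ be given by Lemma~\ref{lem:bump} with $C = C_n$ and $N = 2^n$. It vanishes somewhere in $C_nW_n$, so it takes a value at most $2^{-n}$ in $W_n$. Since $Ty_0$ is dense, we can choose $t_n$ with $t_ny_0 \in W_n$ and $f_n(t_ny_0) < 2^{1-n}$.

Let $\{Z_i\}_{i < \cnt}$ be infinite subsets of $\N$ with pairwise finite intersections, and let $a \in (0,1)$ be irrational. Define $c \colon T \times Y \to \T^{\cnt}$ by
\[
c_i(t,y) = a \sum_{n \in Z_i} \bigl(f_n(ty) - f_n(y)\bigr) \pmod 1 .
\]
The series converges uniformly on each $D_k \times Y$, so $c$ is a continuous cocycle. Let $T$ act on $X = Y \times \T^{\cnt}$ by $t(y,z) = (ty, z + c(t,y))$. This is a compact group extension of $Y$, so it is distal if $Y$ is.

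We have $t_ny_0 \to y_0$ and $f_n(t_ny_0) - f_n(y_0) \to -1$. Since $t_n \in C_j$ for $j > n$, we also have
\[
\sum_{j \neq n} |f_j(t_ny_0) - f_j(y_0)| \leq 1/n + 2^{-n}.
\]
Let $a_i \in \T^{\cnt}$ have $i$th coordinate $-a$ and all other coordinates $0$. Then $c(t_n,y_0) \to a_i$ as $n \to \infty$ in $Z_i$. A minimal subset $X_0$ of $X$ contains a point $(y_0,z)$, and hence also $(y_0,z + a_i)$. Translation by $a_i$ is an automorphism of $X$, so it preserves $X_0$. The $a_i$ generate a dense subgroup of $\T^{\cnt}$, and therefore $X_0 = X$.

By the Borel--Cantelli lemma, the set $Y_0$ of points at which only finitely many $f_n$ are non-zero has full measure. Define $u \colon Y_0 \to \T^{\cnt}$ by $u_i = a\sum_{n \in Z_i} f_n \pmod 1$. Then $u(ty) = u(y) + c(t,y)$ for $y \in Y_0 \cap t^{-1}Y_0$. For $z \in \T^{\cnt}$, put
\[
\nu_z(F) = \int F(y,u(y) + z)\, d\nu(y) \qquad (F \in \cC(X)).
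\]
The integrand is measurable because $F$ depends on countably many coordinates. This defines an invariant lift of $\nu$. The map $F \mapsto F(\cdot,u(\cdot) + z)$ is an equivariant isometry of $L^2(\nu_z)$ into $L^2(\nu)$ which is the identity on $\cC(Y)$. It is therefore onto, and $\nu_z$ is ergodic. Finally, if $z_i \neq z'_i$, then $\nu_z$ and $\nu_{z'}$ differ on the function $(y,w) \mapsto g(y)\exp(2\pi\sqrt{-1}\,w_i)$ for any $g \in \cC(Y)$ with $\int g \exp(2\pi\sqrt{-1}\,u_i)\,d\nu \neq 0$.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $T$ be locally compact and $\sigma$-compact, and let $X$ be a minimal flow. If $X = Tx$, then $X = Cx$ for some compact $C \subseteq T$. If $X$ is not a single orbit, it has a metrisable factor that is not a single orbit.
\end{lem}

\begin{proof}
Write $T = \bigcup_n D_n$ with $D_n$ compact. If $X = Tx$, some $D_nx$ has an interior point by Baire's theorem, and finitely many translates of it cover $X$. If instead $x' \notin Tx$, choose $g_n \in \cC(X)$ equal to $0$ on $D_nx$ and to $1$ at $x'$. The $T$-orbit of each $g_n$ is $\sigma$-compact in $\cC(X)$, so these orbits generate a separable invariant unital $C^*$-algebra. Its spectrum is the required factor.
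\end{proof}

\begin{thm}\label{thm:lc}
For a $\sigma$-compact locally compact group $T$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cD(T)$ has a unique left invariant mean;
\item[(ii)] every minimal distal $T$-flow is a single orbit;
\item[(iii)] $T$ has a closed, minimally almost periodic normal subgroup $N$ such that $T/N$ is compact;
\item[(iv)] $\cD(T) = \AP(T)$.
\end{itemize}
If these conditions fail, then $\cD(T)$ has exactly $2^{\cnt}$ left invariant means, and $2^{\cnt}$ of them are extreme.
\end{thm}

\begin{proof}
Suppose that (ii) fails. By Lemma~\ref{lem:orbit}, some metrisable minimal distal flow is not a single orbit. It has an ergodic measure by Theorem~\ref{thm:cosets}. Proposition~\ref{prop:skew} then gives a minimal distal flow with $2^{\cnt}$ ergodic measures, and these lift to ergodic measures on $T^{\cD}$. By the Kakutani--Kodaira theorem (\cite{ch}, Theorem 2.B.6), $T$ has a compact normal subgroup with second countable quotient. Hence there are at most $2^{\cnt}$ invariant measures by Lemma~\ref{lem:upper}. This proves that (i) implies (ii), and it will prove the last assertion once the equivalence is established.

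Assume (ii), and let $N$ be the kernel of $T \to T^{\cD}$. By Lemma~\ref{lem:orbit}, $T = CN$ for a compact set $C$, so $T/N$ is compact. Let $q \colon N \to K$ be a continuous homomorphism into a compact group. Its graph $\Delta$ is a closed subgroup of $T \times K$. The space $X = (T \times K)/\Delta$ is compact, being the image of $C \times K$. The groups $T$ and $K$ act on it on the left, and the actions commute. The action of $K$ is free, and its orbits are the fibres of $X \to T/N$. So the $T$-flow $X$ is a group extension of an equicontinuous flow, and it is distal. The orbit closure of the point $\Delta$ is then a factor of $T^{\cD}$, so $N$ fixes this point. That is, $(n,e) \in \Delta$ for all $n \in N$, and $q$ is trivial. This proves (iii).

Assume (iii), and let $\Sigma$ be the enveloping group of the distal $N$-flow $T^{\cD}$. Apply Theorem~\ref{thm:tower} to this group compactification of $N$. If $\Sigma_\alpha$ is trivial, then $\Sigma_{\alpha+1} = K_\alpha$ is a compact topological group containing a dense continuous image of $N$, so it is trivial too. By induction, $\Sigma$ is trivial, and $N$ acts trivially on $T^{\cD}$. Thus $T^{\cD}$ is a quotient of the compact topological group $T/N$, which gives (iv). Finally, (iv) implies (i) by the uniqueness of the invariant mean on $\AP(T)$.
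\end{proof}

For a countable discrete group, (iii) says that the Bohr compactification is finite. One direction is immediate. For the other, note that a non-trivial finite-dimensional unitary representation of a finite index normal subgroup induces a finite-dimensional representation of $T$ that is non-trivial on that subgroup. Thus $\cD(T)$ has $2^{\cnt}$ extreme invariant means for every countably infinite residually finite group, including the free groups and $SL_n(\Z)$, $n \geq 2$. The same holds for every non-compact, $\sigma$-compact, solvable locally compact group, since its non-trivial closed subgroups have non-trivial characters.

Proposition~\ref{prop:skew} does not require distality, so it also extends Corollary 4.5 of \cite{rautio}. The existence of minimal flows with more than one invariant measure was proved by Elek \cite{elek} for all countably infinite groups, and by Jahel and Zucker \cite{jz} for all non-compact locally compact Polish groups.

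\begin{cor}\label{cor:ideal}
Let $T$ be an amenable, non-compact, $\sigma$-compact locally compact group. Every minimal left ideal of $T^{\LC}$ carries exactly $2^{\cnt}$ ergodic measures.
\end{cor}

\begin{proof}
A minimal left ideal $M$ is a universal minimal flow, and $T$ acts freely on it by Veech's theorem \cite{veech}. By Lemma~\ref{lem:orbit}, $M$ is not a single orbit, and it has a metrisable factor that is not a single orbit. This factor has an ergodic measure by amenability. The flow given by Proposition~\ref{prop:skew} is again a factor of $M$, and its ergodic measures lift to $M$, also by amenability. The upper bound is obtained as in Theorem~\ref{thm:lc}.
\end{proof}

We finish with abelian groups of arbitrary size, which show that the cardinal $\gamma$ in Theorem~\ref{thm:main} can be arbitrarily large. We use the following consequence of Rautio's Theorems 3.5 and 3.6 in \cite{rautio}. Let $\{X_s\}$ be minimal distal flows of an abelian group $A$, and regard their maximal equicontinuous factors as compactifications $\phi_s \colon A \to K_s$. If the subgroups $\phi_s^*(\widehat{K_s})$ of $\widehat{A}$ are independent, then the product flow $\prod_s X_s$ is minimal.

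\begin{thm}\label{thm:lca}
Let $T$ be a non-compact locally compact abelian group, and let $\kappa$ be the least number of compact sets covering $T$. Then $\cD(T)$ has exactly $2^{2^\kappa}$ invariant means, and $2^{2^\kappa}$ of them are extreme.
\end{thm}

\begin{proof}
For countable $\kappa$ this is contained in Theorem~\ref{thm:lc}, so let $\kappa$ be uncountable. The group $T$ has an open subgroup $\R^n \times C$ with $C$ compact, and the discrete quotient $A$ by this subgroup has cardinality $\kappa$. Lemma~\ref{lem:upper} gives the upper bound. It suffices to find a minimal distal flow with $2^{2^\kappa}$ ergodic measures for some quotient of $A$.

If $F$ is generated by a maximal independent set of elements of infinite order, then $A/2F$ is a torsion group of cardinality $\kappa$. So we may assume that $A$ is the direct sum of its primary components $A_p$. An uncountable abelian $p$-group $G$ maps onto a direct sum of $|G|$ copies of $\Z(p)$ or of $\Z(p^\infty)$. Indeed, either $|G/pG| = |G|$, or the quotient of $G$ by the subgroup generated by coset representatives of $pG$ is divisible of cardinality $|G|$. Passing to a quotient again, we may assume that
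\[
A = \bigoplus_{n \in \N} \ \bigoplus_{j < \kappa_n} G_n ,
\]
where the $G_n$ are non-trivial countable subgroups of $\T$ and one of the following holds:
\begin{itemize}
\item[(a)] all $G_n$ are equal, and $\kappa_n = \kappa$ for every $n$;
\item[(b)] the $G_n$ are $p_n$-groups for distinct primes $p_n$, and the infinite cardinals $\kappa_n$ increase to $\kappa$.
\end{itemize}

Put $B = \bigoplus_n G_n$. In case (a), let $K$ be the closure of $B$ in $\T^{\N}$. In case (b), regard $B$ as a subgroup of $\T$ and put $K = \T$. The group $K$ is uncountable, so it is not a single $B$-orbit. Let $X$ be the minimal distal $B$-flow obtained from Proposition~\ref{prop:skew} with $Y = K$. A non-zero continuous eigenfunction on $X$ has constant modulus, so it gives a non-zero eigenfunction in $L^2(\nu_z) = L^2(K)$. Its eigenvalue therefore extends to a character of $K$, and by minimality it is a multiple of that character. Hence $K$ is the maximal equicontinuous factor of $X$.

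For each $n$, take an independent family $\{J(n,w)\}_{w \subseteq \kappa_n}$ of subsets of $\kappa_n$; such families exist by a theorem of Hausdorff. For $s \subseteq \kappa$, define a surjective homomorphism $q_s \colon A \to B$ by
\[
q_s(x)_n = \sum_{j \in J(n,\, s \cap \kappa_n)} x_{n,j} .
\]
Let $X_s$ be $X$ regarded as an $A$-flow through $q_s$. Suppose that $s_1,\dots,s_r$ are distinct. Then the sets $s_l \cap \kappa_n$ are distinct for all $n$ in case (a), and for all large $n$ in case (b). For these $n$, the image of $(q_{s_1},\dots,q_{s_r})$ contains $G_n^r$. In both cases the corresponding groups $G_n$ generate a dense subgroup of $K$. So if $\chi_l \in \widehat{K}$ and $\prod_l \chi_l \circ q_{s_l} = 1$, then every $\chi_l$ is trivial. By Rautio's theorem, the distal flow $\prod_{s \subseteq \kappa} X_s$ is minimal.

As in \cite{rautio}, choose one of two fixed ergodic measures on each $X_s$. The invariant measures on the product with these marginals form a closed face, which contains the product measure and hence an ergodic measure. The $2^{2^\kappa}$ choices give distinct ergodic measures.
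\end{proof}

\begin{thebibliography}{99}

\bibitem{bjm} J. F. Berglund, H. D. Junghenn and P. Milnes, \emph{Analysis on Semigroups}, Wiley, New York, 1989.

\bibitem{debruijn} N. G. de Bruijn, \emph{Functions whose differences belong to a given class}, Nieuw Arch. Wisk. 23 (1951), 194--218.

\bibitem{chou} C. Chou, \emph{The exact cardinality of the set of invariant means on a group}, Proc. Amer. Math. Soc. 55 (1976), 103--106.

\bibitem{ch} Y. Cornulier and P. de la Harpe, \emph{Metric Geometry of Locally Compact Groups}, Eur. Math. Soc., Z\"urich, 2016.

\bibitem{elek} G. Elek, \emph{Free minimal actions of countable groups with invariant probability measures}, arXiv:1805.11149.

\bibitem{ellis} R. Ellis, \emph{The Furstenberg structure theorem}, Pacific J. Math. 76 (1978), 345--349.

\bibitem{engelking} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{f61} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

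\bibitem{f63} H. Furstenberg, \emph{The structure of distal flows}, Amer. J. Math. 85 (1963), 477--515.

\bibitem{gw} S. Glasner and B. Weiss, \emph{On the construction of minimal skew products}, Israel J. Math. 34 (1979), 321--336.

\bibitem{hk} D. M. Hoffmann and K. Krupi\'nski, \emph{Haar decompression and amenability of Ellis flows}, arXiv:2607.24381.

\bibitem{it} T. Ibarluc\'ia and T. Tsankov, \emph{A model-theoretic approach to rigidity of strongly ergodic, distal actions}, arXiv:1808.00341.

\bibitem{jz} C. Jahel and A. Zucker, \emph{Minimal model-universal flows for locally compact Polish groups}, arXiv:2006.01710.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{kn} H. B. Keynes and D. Newton, \emph{Ergodic measures for non-abelian compact group extensions}, Compositio Math. 32 (1976), 53--70.

\bibitem{lp} A. T.-M. Lau and A. L. T. Paterson, \emph{The exact cardinality of the set of topological left invariant means on an amenable locally compact group}, Proc. Amer. Math. Soc. 98 (1986), 75--80.

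\bibitem{mp} P. Milnes and J. Pym, \emph{Haar measure for compact right topological groups}, Proc. Amer. Math. Soc. 114 (1992), 387--393.

\bibitem{moors} W. B. Moors, \emph{Invariant means on CHART groups}, Khayyam J. Math. 1 (2015), 36--44.

\bibitem{mn} W. B. Moors and I. Namioka, \emph{Furstenberg's structure theorem via CHART groups}, Ergodic Theory Dynam. Systems 33 (2013), 954--968.

\bibitem{namioka} I. Namioka, \emph{Right topological groups, distal flows, and a fixed-point theorem}, Math. Systems Theory 6 (1972), 193--209.

\bibitem{phelps} R. R. Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Lecture Notes in Math. 1757, Springer, Berlin, 2001.

\bibitem{rautio} J. Rautio, \emph{Multiple disjointness and invariant measures on minimal distal flows}, arXiv:1412.1648.

\bibitem{veech} W. A. Veech, \emph{Topological dynamics}, Bull. Amer. Math. Soc. 83 (1977), 775--830.

\bibitem{devries} J. de Vries, \emph{Elements of Topological Dynamics}, Kluwer, Dordrecht, 1993.

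\end{thebibliography}

\end{document}
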